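\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\LT}{\operatorname{Leader\text{-}Timer}}

\title{Randomized Online TCP Acknowledgment\\ with Global Maximum Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider TCP Acknowledgment with Global Maximum Delay (TCP-GMD), introduced by Albers and Bals in 2003.
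A schedule pays one unit per acknowledgment, plus the $p$-th power of the longest wait in the whole input.
The optimal deterministic competitive ratio is known, and equals $\pi^2/6\approx1.645$ for $p=1$.
Whether randomization can improve on it has remained open.
We show that it can, for every integer $p\ge1$.
For $p=1$, our algorithm is $1.448$-competitive against an oblivious adversary, and we raise the randomized lower bound from $1.324$ to $1.426$.
Our upper and lower bounds differ by less than $0.022$ for every such $p$, and both converge to $2e/(2e-1)$ as $p$ grows.
When the longest wait is replaced by the largest value of a general monotone batch delay, the optimal randomized ratio is exactly $e/(e-1)$.
\end{abstract}

\clearpage

\section{Introduction}
\label{sec:introduction}

A receiver can acknowledge several packets with one message, provided that it makes the earlier packets wait.
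The TCP acknowledgment problem~\cite{dooly2001tcp} asks how to balance the number of messages against this waiting when future arrivals are unknown.
Its classical objective adds up the waiting times.
When a connection is judged by its worst latency, it is more natural to charge only the longest wait.

We consider this second objective, which was proposed by Albers and Bals~\cite{albers2005dynamic}, and call the problem \emph{TCP Acknowledgment with Global Maximum Delay} (TCP-GMD).
For a fixed exponent $p$, a schedule with $k$ acknowledgments and longest wait $d$ costs $k+d^p$.
Albers and Bals determined the optimal deterministic competitive ratio for every integer $p\ge1$.
It can be written as $1+z_p$, where
\begin{equation}
 \label{eq:zp}
z_p=\sum_{j\ge1}\frac{1}{j^{p+1}(j+1)}.
\end{equation}
This ratio is $\pi^2/6$ for $p=1$ and decreases to $3/2$.
For randomized algorithms, they proved the lower bounds $3/(3-2/e)\approx1.324$ for $p=1$ and $2/(2-1/e)\approx1.225$ for $p>1$.
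They left open whether any randomized algorithm beats the deterministic ratio (see also the survey~\cite[Section~7.2]{albers2003survey}).
To our knowledge neither side has been improved since, and the recent accounts~\cite{bhore2026online,lu2026mla} quote the same bounds.

A global maximum links decisions that are far apart in time.
Once one packet has waited for time $d$, every later packet may wait that long for free.
The randomized algorithms for additive delay~\cite{karlin2003dynamic} and for per-batch maximum delay~\cite{lu2026mla} do not exploit this, since they hold an isolated packet for at most one time unit.
On $n$ packets spaced two units apart they send $n$ acknowledgments, whereas the optimum for $p=1$ is $O(\sqrt n)$.
An algorithm for TCP-GMD must therefore decide how fast its timeout should grow.

\paragraph{Our results.}
We answer the question of Albers and Bals affirmatively.
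All randomized bounds are against an oblivious adversary, and competitiveness allows an additive constant.
\begin{enumerate}
\item For every integer $p\ge1$, we give a polynomial-time randomized algorithm with expected cost at most $R_p\cdot\OPT+O(\sqrt{\OPT})$, where $R_p\le R_1<1.448$.
This is below the deterministic optimum for every $p$.

\item We improve the randomized lower bound for every $p$.
For $p=1$, the new bound exceeds $1.426$.

\item As $p\to\infty$, the optimal randomized ratio converges to $2e/(2e-1)$.

\item In the max-over-batches model of Bhore, Paw{\l}owski, and Umboh~\cite{bhore2026online}, with the regularity conditions of Definition~\ref{def:monotone}, the optimal randomized ratio is exactly $e/(e-1)$.
The best previous upper bound was the deterministic ratio $2$.
\end{enumerate}
Table~\ref{tab:results} lists the values.
We do not determine the exact randomized ratio for a fixed finite $p$; an interval of length less than $0.022$ remains.

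\begin{table}[t]
\centering
\caption{Competitive ratios for TCP-GMD. New lower bounds are rounded down and new upper bounds are rounded up.}
\label{tab:results}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lccccc@{}}
\toprule
& $p=1$ & $p=2$ & $p=3$ & $p=4$ & $p\to\infty$\\
\midrule
Deterministic optimum~\cite{albers2005dynamic} & $1.6449$ & $1.5571$ & $1.5252$ & $1.5117$ & $\frac32$\\
New randomized upper bound & $1.4477$ & $1.3446$ & $1.2910$ & $1.2621$ & $\frac{2e}{2e-1}$\\
New randomized lower bound & $1.4263$ & $1.3235$ & $1.2760$ & $1.2525$ & $\frac{2e}{2e-1}$\\
Previous randomized lower bound~\cite{albers2005dynamic} & $1.3249$ & $1.2254$ & $1.2254$ & $1.2254$ & $\frac{2e}{2e-1}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Our techniques.}
Our starting point is the OPT-Timer method of Lu, Ren, Liu, and Tang~\cite{lu2026mla}, developed for multi-level aggregation with a maximum delay charged to every batch.
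They let an offline optimum of the revealed requests set the timer, and tune it by one parameter $\theta$ that is drawn before the input.
Their executions are nested in $\theta$, and the cost has the form $Q(\theta)+Q'(\theta)$ for a potential $Q$.
With the weight $e^\theta$, the expected cost reduces to boundary terms.
We follow this plan, with two new ingredients.

The first is a different parametrization.
We treat $\theta$ as a price for delay and solve the revealed input offline under the objective $k+\theta d^p$.
The timeout is the largest delay that this priced problem has ever selected.
The roles of the two costs are then reversed.
In~\cite{lu2026mla}, the potential is the delay and its slope is the service cost.
Here, the potential pays for the acknowledgments and its slope is the delay cost.
Each change of timeout loses a constant, so we restrict the delay costs to perfect squares, which keeps the total loss at $O(\sqrt{\OPT})$.
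This already gives ratios arbitrarily close to $e/(e-1)$.

The second ingredient puts the lower boundary term to use.
Doubling the number of acknowledgments can halve the longest wait.
Hence multiplying the price by $2^{p+1}$ at most doubles the priced optimum.
We draw $\theta$ from an interval whose endpoints have this ratio, using two exponential pieces scaled so that the two outer boundary terms have a nonpositive sum.

For the lower bound, we repeat a pattern of increasing gaps at growing scales.
In each repetition, the number of acknowledgments is bounded below by a linear function of the delay cost, and this bound passes to expectations.

\paragraph{Related work.}
\emph{Delays summed over packets or batches.}
For the classical objective, the optimal ratios are $2$ without randomization~\cite{dooly2001tcp} and $e/(e-1)$ with it~\cite{karlin2003dynamic,seiden2000guessing}.
Karlin, Kenyon, and Randall~\cite{karlin2003dynamic} already use a single global parameter with exponential density, and that density goes back to ski rental~\cite{karlin1994competitive}.
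Recent work on this objective adds tail constraints~\cite{basiak2026tail} and regret guarantees~\cite{harada2026regret}.
When each batch pays its own longest wait, the same two ratios are optimal for submodular~\cite{lu2026mla} and even subadditive~\cite{lu2026covering} service costs.

\emph{Global delay costs and renting problems.}
Bhore, Paw{\l}owski, and Umboh~\cite{bhore2026online} generalize TCP-GMD by charging the maximum, over all batches, of a monotone batch delay.
They show that a greedy rule is $2$-competitive, with no additive constant.
Raising a timeout resembles an upgrade in additive multislope ski rental~\cite{lotker2012rent} or in the submodular ski rental of Wang and Wong~\cite{wang2016matroid}, where $e/(e-1)$ is also attainable.
In our setting, the saving from an upgrade depends on gaps that have not yet been observed.
The constant $2e/(2e-1)$ is the randomized ratio of the Bahncard problem with a half-price card~\cite{fleischer2001bahncard,karlin2003dynamic}.
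Our telescoping count of acknowledgments is in the spirit of follow-the-leader analyses in online learning~\cite{kalai2005efficient}.

\paragraph{Organization.}
The model is set out in Section~\ref{sec:preliminaries}.
Section~\ref{sec:offline} treats the priced offline problem and introduces a running example.
Section~\ref{sec:deterministic} analyzes the timer for a fixed price, and Section~\ref{sec:randomized} randomizes the price.
Section~\ref{sec:extensions} covers monotone batch delays, and Section~\ref{sec:conclusion} lists open questions.
The lower bounds are proved in Appendix~\ref{app:lower-bounds}.

\section{Preliminaries}
\label{sec:preliminaries}

Fix a real exponent $p>0$.
An input $I$ consists of packets $1,\ldots,n$ with arrival times $0\le a_1<\cdots<a_n$.
Simultaneous packets are always acknowledged together, so we regard them as one packet.
An acknowledgment at time $t$ clears all pending packets that have arrived by time $t$.
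These packets form a \emph{batch}, and we say that the earliest of them \emph{opens} the batch.
Every packet must eventually be cleared.
A schedule with $k$ acknowledgments and longest wait $d$ has \emph{delay cost} $d^p$ and total cost $k+d^p$.
We write $\OPT(I)$, or simply $\OPT$, for the minimum total cost.
We assume $n\ge1$, so that $\OPT\ge1$.

An online algorithm learns of a packet when it arrives and is never told that the input has ended.
It is \emph{$c$-competitive} if there is a constant $\beta$ such that
$$
\E[\ALG(I)]\le c\cdot\OPT(I)+\beta
$$
for every input $I$ chosen independently of its random bits.
The \emph{optimal ratio} of a class of algorithms is the infimum of the achievable values of $c$.
All lower bounds in Appendix~\ref{app:lower-bounds}, including the deterministic bound $1+z_p$, hold under this definition.

\section{Offline Algorithm for TCP-GMD}
\label{sec:offline}

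This section studies the offline problem in which delay has price $\theta$.
Subsection~\ref{subsec:offline-description} defines the quantities that the online algorithm will compute.
Subsection~\ref{subsec:offline-analysis} proves the properties that we need from them.

\subsection{Algorithm Description}
\label{subsec:offline-description}

A \emph{level} is a bound $v\ge0$ on the delay cost.
A block $[r,s]$ of consecutive packets is \emph{$v$-feasible} if $(a_s-a_r)^p\le v$.
Let $N_{i,j}(v)$ be the least number of $v$-feasible blocks that partition $[i,j]$, with value $0$ for an empty range.
We abbreviate $N_j=N_{1,j}$ and $N=N_n$.
For a price $\theta>0$, the \emph{priced optimum} is
\begin{equation}
 \label{eq:priced-optimum}
D(\theta)=\min_{v\ge0}\{\theta v+N(v)\}.
\end{equation}
The minimum exists because $N$ is a nonincreasing, right-continuous step function with finitely many steps.

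The algorithm uses only the levels in $\Lev=\{0,1,4,9,\ldots\}$.
For $0\le j\le n$, define
\begin{equation}
 \label{eq:prefix-optimum}
h_j^\theta(v)=\theta v+N_j(v),\qquad F_j(\theta)=\min_{v\in\Lev}h_j^\theta(v),
\end{equation}
and put $F=F_n$.
The \emph{leader} $\ell_j(\theta)$ is the largest level in $\Lev$ that attains $F_j(\theta)$.

Algorithm~\ref{alg:leader} computes the leader.
Since $h_j^\theta(0)=j$, only levels $v\le j/\theta$ need to be examined.
For each of them, we repeatedly remove the longest $v$-feasible prefix.
This yields $N_j(v)$: sub-blocks of feasible blocks are feasible, so by induction the $i$-th block removed ends no earlier than the $i$-th block of any feasible partition.
One call takes $O(j+j^{3/2}/\sqrt\theta)$ arithmetic operations.

\begin{algorithm}[H]
\caption{Offline Leader}
\label{alg:leader}
\begin{algorithmic}[1]
\Require Arrival times $a_1<\cdots<a_j$ and a price $\theta>0$
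\Ensure The leader $\ell_j(\theta)$
\For{each $v\in\Lev$ with $v\le j/\theta$}
  \State Compute $N_j(v)$ by repeatedly removing the longest $v$-feasible prefix
\EndFor
\State \Return the largest examined level that minimizes $\theta v+N_j(v)$
\end{algorithmic}
\end{algorithm}

\paragraph{Example.}
Let $p=1$ and let six packets arrive at times $0,1,\ldots,5$.
Two batches of three packets are optimal, so $\OPT=4$.
Table~\ref{tab:example} shows the computation for $\theta=1/2$.
Levels $v\ge9$ have value at least $11/2$ and are never selected.
Observe that the leader can decrease when a packet arrives.

\begin{table}[t]
\centering
\caption{Priced prefix costs and leaders in the running example, with $\theta=1/2$.}
\label{tab:example}
\setlength{\tabcolsep}{1em}
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{@{}lcccccc@{}}
\toprule
Packet $j$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\midrule
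$h_j^\theta(0)$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
$h_j^\theta(1)$ & $1.5$ & $1.5$ & $2.5$ & $2.5$ & $3.5$ & $3.5$\\
$h_j^\theta(4)$ & $3$ & $3$ & $3$ & $3$ & $3$ & $4$\\
Leader $\ell_j(\theta)$ & $0$ & $1$ & $1$ & $1$ & $4$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Analysis}
\label{subsec:offline-analysis}

We begin with three properties of the block counts.

\begin{proposition}
 \label{prop:counts}
For all $0\le i\le j\le n$ and $v\ge0$, the following hold.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\item \label{item:monotone} The function $N_{i+1,j}$ is nonincreasing.
\item \label{item:cut} $N_j(v)\le N_i(v)+N_{i+1,j}(v)\le N_j(v)+1$.
\item \label{item:halving} $N(v/2^p)\le2N(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A $v$-feasible block is feasible at every higher level, which gives part~(\ref{item:monotone}).
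Concatenating partitions of $[1,i]$ and $[i+1,j]$ gives the first inequality of part~(\ref{item:cut}).
For the second, cut an optimal partition of $[1,j]$ after packet $i$.
At most one block is split, and both of its pieces are feasible.
For part~(\ref{item:halving}), split every block of an optimal partition at the midpoint of its time span.
Each piece spans at most $v^{1/p}/2$ time units.
\end{proof}

The next lemma relates the priced optimum to $\OPT$ and to its restriction to $\Lev$.

\begin{lemma}
 \label{lem:priced}
For every input and every $\theta>0$, the following hold.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\item \label{item:opt} $D(1)=\OPT$ and $D(\theta)\le\max\{1,\theta\}\OPT$.
\item \label{item:rounding} $D(\theta)\le F(\theta)\le D(\theta)+2\sqrt{\theta D(\theta)}+\theta$.
\item \label{item:scaling} $D(2^{p+1}\theta)\le2D(\theta)$.
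\end{enumerate}
\end{lemma}

\begin{proof}
The batches of a schedule with delay cost $v$ are $v$-feasible blocks, so the schedule costs at least $v+N(v)$.
Conversely, acknowledging each block of an optimal $v$-feasible partition at its last arrival costs at most $v+N(v)$.
Thus $D(1)=\OPT$.
Substituting a minimizer for price $1$ into~\eqref{eq:priced-optimum} completes part~(\ref{item:opt}).

Now let $v$ attain $D(\theta)$, so that $\theta v\le D(\theta)$.
The level $v'=\lceil\sqrt v\,\rceil^2$ lies in $\Lev$ and satisfies $v\le v'\le v+2\sqrt v+1$.
Since $N(v')\le N(v)$,
$$
F(\theta)\le D(\theta)+\theta(2\sqrt v+1)\le D(\theta)+2\sqrt{\theta D(\theta)}+\theta.
$$
The inequality $D(\theta)\le F(\theta)$ holds by definition, so part~(\ref{item:rounding}) follows.
Finally, Proposition~\ref{prop:counts}(\ref{item:halving}) gives
$$
D(2^{p+1}\theta)\le2^{p+1}\theta\cdot\frac v{2^p}+N(v/2^p)\le2\theta v+2N(v)=2D(\theta),
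$$
which is part~(\ref{item:scaling}).
\end{proof}

Although the leader is not monotone in time, it is monotone in the price.

\begin{lemma}
 \label{lem:leader-monotone}
For every $j$, the function $\ell_j(\theta)$ is nonincreasing in $\theta$ and satisfies $\ell_j(\theta)\le F(\theta)/\theta$.
\end{lemma}

\begin{proof}
Let $\theta<\theta'$, $v=\ell_j(\theta)$, and $v'=\ell_j(\theta')$.
Adding $h_j^\theta(v)\le h_j^\theta(v')$ and $h_j^{\theta'}(v')\le h_j^{\theta'}(v)$ gives $(\theta'-\theta)(v'-v)\le0$, so $v'\le v$.
Deleting packets cannot increase a block count, so $N_j\le N$.
Hence $\theta v\le F_j(\theta)\le F(\theta)$.
\end{proof}

\section{Online Deterministic Algorithm for TCP-GMD}
\label{sec:deterministic}

We now define a deterministic algorithm $\LT(\theta)$ for each price $\theta>0$.
Subsection~\ref{subsec:timer} describes it, and Subsection~\ref{subsec:timer-analysis} bounds its cost by the priced optimum and the final level.

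\subsection{Algorithm Description}
\label{subsec:timer}

After packet $j$ arrives, the algorithm works at the level
\begin{equation}
 \label{eq:level}
V_j(\theta)=\max_{1\le i\le j}\ell_i(\theta).
\end{equation}
If $s$ is the oldest pending packet, the deadline is $a_s+V_j(\theta)^{1/p}$.
A packet that arrives exactly at a deadline is processed before the acknowledgment is sent.
Levels never decrease, so a recomputed deadline never lies in the past.
Algorithm~\ref{alg:timer} states the rule.
We write $V(\theta)=V_n(\theta)$ for the final level and $\ALG_\theta(I)$ for the total cost.

\begin{algorithm}[H]
\caption{$\LT(\theta)$}
\label{alg:timer}
\begin{algorithmic}[1]
\Require A price $\theta>0$ and packets arriving online
\State $V\gets0$
\Loop
  \State Wait for an arrival or for the timer, giving priority to an arrival
  \If{packet $j$ arrives}
    \State Compute $\ell_j(\theta)$ by Algorithm~\ref{alg:leader} and set $V\gets\max\{V,\ell_j(\theta)\}$
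    \State Set the timer to $a_s+V^{1/p}$, where $s$ is the oldest pending packet
  \Else
    \State Acknowledge the pending packets and switch the timer off
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\paragraph{Example.}
In the running example with $\theta=1/2$, the successive levels are $0,1,1,1,4,4$.
Packet $1$ is acknowledged at time $0$, and packets $2$ and $3$ at time $2$.
Packet $4$ opens a batch with deadline $4$.
Packet $5$ arrives at that moment, raises the level, and moves the deadline to $7$.
The algorithm sends three acknowledgments and has delay cost $4$.

\subsection{Analysis}
\label{subsec:timer-analysis}

The price is fixed in this subsection, and we omit it from the notation in the two lemmas.
We first show that the current level remains almost optimal even after the leader has dropped below it.

\begin{lemma}
 \label{lem:stability}
For every $1\le j\le n$, we have $F_j\le h_j(V_j)\le F_j+1$.
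\end{lemma}

\begin{proof}
The first inequality holds because $V_j\in\Lev$.
For the second, choose $i\le j$ with $V_j=\ell_i$, and put $u=\ell_j\le V_j$.
Then
$$
h_j(V_j)\le h_i(V_j)+N_{i+1,j}(V_j)\le h_i(u)+N_{i+1,j}(u)\le h_j(u)+1=F_j+1.
$$
The first and third inequalities are Proposition~\ref{prop:counts}(\ref{item:cut}).
The second uses that $V_j$ minimizes $h_i$ over $\Lev$, together with Proposition~\ref{prop:counts}(\ref{item:monotone}).
\end{proof}

It follows that the number of acknowledgments grows at essentially the same rate as $F_j$.

\begin{lemma}
 \label{lem:acks}
The algorithm sends at most $F_n+2(\sqrt{V_n}+1)$ acknowledgments.
\end{lemma}

\begin{proof}
We count the packets that open a batch.
A \emph{stage} is a maximal range $[i,j]$ of packets with $V_i=\cdots=V_j$.
Distinct stages have distinct levels in $\Lev\cap[0,V_n]$, so there are at most $\sqrt{V_n}+1$ stages.

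Fix a stage $[i,j]$ with level $v$, and let $s<s'$ be two packets in it that open batches.
The batch of $s$ is acknowledged no earlier than $a_s+v^{1/p}$ and strictly before $a_{s'}$.
Thus no $v$-feasible block contains both $s$ and $s'$.
The number of batches opened in the stage is therefore at most
$$
N_{i,j}(v)\le N_j(v)-N_{i-1}(v)+1=h_j(v)-h_{i-1}(v)+1\le F_j-F_{i-1}+2.
$$
Here we used Proposition~\ref{prop:counts}(\ref{item:cut}), Lemma~\ref{lem:stability}, and $h_{i-1}(v)\ge F_{i-1}$.
The sum over all stages telescopes, and $F_0=0$.
\end{proof}

\begin{theorem}
 \label{thm:fixed-price}
For every input $I$ and every $\theta>0$,
$$
\ALG_\theta(I)\le F(\theta)+V(\theta)+2\sqrt{V(\theta)}+2.
$$
\end{theorem}

\begin{proof}
No packet waits longer than $V(\theta)^{1/p}$, so the delay cost is at most $V(\theta)$.
Lemma~\ref{lem:acks} bounds the remaining cost.
\end{proof}

\section{Online Randomized Algorithm for TCP-GMD}
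\label{sec:randomized}

The randomized algorithm draws one price $\Theta$ in advance and runs $\LT(\Theta)$ on the entire input.
For an integer $p\ge1$, set
\begin{equation}
 \label{eq:parameters}
\theta_0=
\begin{cases}
\dfrac14, & p=1,\\[2mm]
\dfrac{p\ln2}{2^{p+1}-1}, & p\ge2,
\end{cases}
\qquad
\theta_1=2^{p+1}\theta_0,
\qquad
M_p=2e^{1-\theta_0}-e^{1-\theta_1}.
\end{equation}
Then $0<\theta_0<1\le\theta_1$ and $M_p>1$.
The price $\Theta$ has density
\begin{equation}
 \label{eq:density}
f(\theta)=\frac1{M_p-1}\cdot
\begin{cases}
2e^{\theta-\theta_0}, & \theta_0\le\theta\le1,\\
e^{\theta-\theta_1}, & 1<\theta\le\theta_1.
\end{cases}
\end{equation}
This is a probability density because $2(e^{1-\theta_0}-1)+(1-e^{1-\theta_1})=M_p-1$.
For $p=1$, it is simply proportional to $e^\theta$ on $[1/4,1]$.

The analysis has three steps.
We first define a potential whose slope is the final level.
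We then integrate the cost against $e^\theta$ over an arbitrary interval of prices.
Last, we apply this estimate to the two pieces of~\eqref{eq:density}.

Fix the input and define
\begin{equation}
 \label{eq:potential}
Q(\theta)=\theta V(\theta)+N(V(\theta)).
\end{equation}

\begin{lemma}
 \label{lem:potential}
Let $0<x<y$.
There are points $x=x_0<x_1<\cdots<x_r=y$, with $r\le\sqrt{V(x)}+1$, such that $Q$ is affine with slope $V(\theta)$ on each interval $(x_{i-1},x_i)$.
Moreover, for $1\le i\le r$,
$$
Q(x_{i-1}^+)\ge F(x_{i-1})\qquad\text{and}\qquad Q(x_i^-)\le F(x_i)+1.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:leader-monotone}, $V$ is a maximum of nonincreasing functions and is itself nonincreasing.
On $[x,y]$ it takes values in $\Lev\cap[0,V(x)]$, a set of size $\sqrt{V(x)}+1$.
Subdivide $[x,y]$ at the interior points where $V$ changes.
Where $V$ is constant, \eqref{eq:potential} is affine with slope $V$.
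Lemma~\ref{lem:stability} gives $F\le Q\le F+1$ at every price.
The function $F$ is finite and concave on $(0,\infty)$, hence continuous, so these inequalities pass to the one-sided limits.
\end{proof}

Lemma~\ref{lem:leader-monotone} also shows that every leader is a step function on $[x,y]$.
The same is then true of $\ALG_\theta(I)$, so the following integral is well defined.

\begin{lemma}
 \label{lem:integral}
For $0<x\le y$,
\begin{equation}
 \label{eq:integral}
\int_x^ye^\theta\ALG_\theta(I)\,d\theta\le e^yD(y)-e^xD(x)+O(\sqrt{\OPT}),
\end{equation}
where the hidden constant depends only on $x$ and $y$.
\end{lemma}

\begin{proof}
The case $x=y$ is trivial, so let $x<y$.
On each interval of Lemma~\ref{lem:potential},
$$
e^\theta\bigl(F(\theta)+V(\theta)\bigr)\le e^\theta\bigl(Q(\theta)+Q'(\theta)\bigr)=\frac{d}{d\theta}\bigl(e^\theta Q(\theta)\bigr).
$$
Integrating and using the bounds on the one-sided limits, we obtain
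\begin{align*}
\int_x^ye^\theta\bigl(F(\theta)+V(\theta)\bigr)\,d\theta
&\le\sum_{i=1}^r\Bigl(e^{x_i}\bigl(F(x_i)+1\bigr)-e^{x_{i-1}}F(x_{i-1})\Bigr)\\
&\le e^yF(y)-e^xF(x)+e^y\bigl(\sqrt{V(x)}+1\bigr).
\end{align*}
Since $V(\theta)\le V(x)$ on $[x,y]$, Theorem~\ref{thm:fixed-price} now gives
$$
\int_x^ye^\theta\ALG_\theta(I)\,d\theta\le e^yF(y)-e^xF(x)+3e^y\bigl(\sqrt{V(x)}+1\bigr).
$$
By parts~(\ref{item:opt}) and~(\ref{item:rounding}) of Lemma~\ref{lem:priced} and $\OPT\ge1$, we have $F(y)\le D(y)+O(\sqrt{\OPT})$ and $D(x)\le F(x)=O(\OPT)$.
Lemma~\ref{lem:leader-monotone} then gives $V(x)\le F(x)/x=O(\OPT)$, and \eqref{eq:integral} follows.
\end{proof}

We are ready to prove the upper bound.

\begin{theorem}
 \label{thm:randomized-upper}
Let $p\ge1$ be an integer and let $R_p=M_p/(M_p-1)$.
On every input, $\LT(\Theta)$ satisfies
$$
\E[\ALG(I)]\le R_p\cdot\OPT(I)+O\bigl(\sqrt{\OPT(I)}\bigr),
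$$
where the hidden constant depends only on $p$.
In particular, it is $c$-competitive for every $c>R_p$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:integral} to $[\theta_0,1]$ and multiply by $2e^{-\theta_0}$.
Apply it to $[1,\theta_1]$ and multiply by $e^{-\theta_1}$.
By~\eqref{eq:density}, the sum of the two inequalities is
\begin{align*}
(M_p-1)\,\E[\ALG(I)]
&\le2e^{1-\theta_0}D(1)-2D(\theta_0)+D(\theta_1)-e^{1-\theta_1}D(1)+O(\sqrt{\OPT})\\
&=M_p\OPT+\bigl(D(\theta_1)-2D(\theta_0)\bigr)+O(\sqrt{\OPT}).
\end{align*}
Because $\theta_1=2^{p+1}\theta_0$, Lemma~\ref{lem:priced}(\ref{item:scaling}) gives $D(\theta_1)\le2D(\theta_0)$.
This proves the bound.
The last assertion follows from $K\sqrt t\le\varepsilon t+K^2/(4\varepsilon)$, which holds for all $K,t\ge0$ and $\varepsilon>0$.
\end{proof}

\begin{corollary}
 \label{cor:randomized}
For every integer $p\ge1$, the optimal randomized ratio of TCP-GMD is strictly smaller than the optimal deterministic ratio and lies in $(R_p-0.022,\,R_p]$.
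It lies between $1.426$ and $1.448$ for $p=1$, and it converges to $2e/(2e-1)$ as $p\to\infty$.
\end{corollary}

\begin{proof}
We have $M_1=2e^{3/4}-1$, so $R_1=1+\frac{1}{2(e^{3/4}-1)}<1.4477$.
For $p\ge2$, the identity $\theta_1-\theta_0=p\ln2$ gives $M_p=(2-2^{-p})e^{1-\theta_0}$.
These values increase from $M_2>3.9>M_1$ to the limit $2e$.
Hence $R_p$ decreases to $2e/(2e-1)$.
In particular $R_p<3/2<1+z_p$, and Theorem~\ref{thm:deterministic-lower} yields the strict separation.

Theorem~\ref{thm:randomized-lower} gives a randomized lower bound $L_p\ge2e/(2e-1)>1.2253$, which proves the limit.
For $p\le4$, Table~\ref{tab:results} lists $R_p$ and $L_p$ and shows that $R_p-L_p<0.022$.
For $p\ge5$, the same inequality follows from $R_p\le R_5<1.2461$.
\end{proof}

\section{Extension to Monotone Batch Delays}
\label{sec:extensions}

Apart from the halving inequality, our analysis used little about the delay cost.
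We now apply it to the max-over-batches objective of Bhore, Paw{\l}owski, and Umboh~\cite{bhore2026online}, where it gives the exact optimal ratio.

\begin{definition}
 \label{def:monotone}
A \emph{monotone batch delay} assigns a cost $\delta(r,s,t)\ge0$ to acknowledging the block $[r,s]$ at time $t\ge a_s$, subject to the following conditions.
\begin{enumerate}
\item The cost does not decrease when $t$ increases or the block is enlarged.
\item The cost is continuous in $t$ and tends to infinity with $t$.
\item An arrival causes no immediate cost: $\delta(s,s,a_s)=0$, and $\delta(r,s,a_s)=\delta(r,s-1,a_s)$ for $r<s$.
\end{enumerate}
A schedule pays its number of acknowledgments plus the largest cost of one of its batches.
An online algorithm may evaluate $\delta$ on revealed packets at past and present times.
\end{definition}

The first condition is the monotonicity assumption of~\cite{bhore2026online}.
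The other two allow an algorithm to acknowledge at the moment when the pending batch reaches a prescribed cost, as the greedy rule of~\cite{bhore2026online} also does.
Examples include the total waiting time of a batch, its largest positively weighted wait, and $(t-a_r)^p$ for any real $p>0$.

Call $[r,s]$ $v$-feasible if $\delta(r,s,a_s)\le v$, and define the counts, priced optima, leaders, and levels as before.
In this model, $\LT(\theta)$ acknowledges as soon as the cost of the pending batch reaches $V_j(\theta)+1$, where $j$ is the latest packet.
The extra unit is needed because $\delta$ may be constant over an interval of time.

\begin{lemma}
 \label{lem:transfer}
Inequality~\eqref{eq:integral} holds for every monotone batch delay, with a hidden constant that depends only on $x$ and $y$.
\end{lemma}

\begin{proof}
Single packets are feasible at every level, and sub-blocks of feasible blocks are feasible.
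A batch $[r,s]$ costs at least $\delta(r,s,a_s)$, with equality if it is acknowledged at time $a_s$.
Hence the proofs of Proposition~\ref{prop:counts}(\ref{item:monotone})--(\ref{item:cut}) and Lemma~\ref{lem:priced}(\ref{item:opt})--(\ref{item:rounding}) apply unchanged.
So do those of Lemmas~\ref{lem:leader-monotone}, \ref{lem:stability}, and~\ref{lem:potential}.

The cost of a pending batch starts at zero, varies continuously even across arrivals, and grows without bound.
The threshold never decreases.
Therefore every batch is acknowledged, at cost at most $V(\theta)+1$.
If $s<s'$ open batches, then the batch of $s$ reaches cost at least $V_s(\theta)+1$ before time $a_{s'}$.
By monotonicity, no $V_s(\theta)$-feasible block contains both packets.
This is the only property of the timer used in Lemma~\ref{lem:acks}.
Thus Theorem~\ref{thm:fixed-price} holds with its right-hand side increased by one, and the error term in the proof of Lemma~\ref{lem:integral} absorbs this increase.
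\end{proof}

\begin{theorem}
 \label{thm:monotone}
For the class of monotone batch delays, the optimal randomized competitive ratio is $e/(e-1)$.
\end{theorem}

\begin{proof}
Fix $x\in(0,1)$ and draw $\Theta$ with density $e^\theta/(e-e^x)$ on $[x,1]$.
Lemma~\ref{lem:transfer} and $D(x)\ge0$ give
$$
\E[\ALG(I)]\le\frac{e}{e-e^x}\OPT+O(\sqrt{\OPT}).
$$
By choosing $x$ small, we obtain a $c$-competitive algorithm for any $c>e/(e-1)$.

Conversely, the class contains TCP-GMD for every real $p>0$.
By Theorem~\ref{thm:randomized-lower}, the optimal ratio is at least $e/(e-z_p)$ for all $p>0$.
As $p$ decreases to $0$, monotone convergence in~\eqref{eq:zp} gives $z_p\to\sum_{j\ge1}\frac1{j(j+1)}=1$.
\end{proof}

The same limit in Theorem~\ref{thm:deterministic-lower} shows that no deterministic algorithm beats $2$ on this class, even with an additive constant.
The improvement is therefore due to randomization.

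\section{Conclusion}
\label{sec:conclusion}

Randomization improves the competitive ratio of every objective proposed by Albers and Bals.
One random price suffices, with the timeout read from the priced offline optimum of the packets seen so far.
The resulting ratios are optimal in the limit of large exponents and for the class of monotone batch delays.

The exact randomized ratio for a fixed exponent is still unknown; for $p=1$ it lies between $1.426$ and $1.448$.
Our upper bound uses only the halving inequality for the block counts, so further inequalities between these counts may improve it.
It would also be interesting to find the optimal randomized ratios when no additive constant is allowed.

\section*{Disclosure of AI Assistance}
This manuscript, including its proofs, was produced by an AI model.
The decimal values are evaluations of the displayed formulas and were not checked with numerical software.

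\appendix
\section{Deterministic and Randomized Lower Bounds for TCP-GMD}
\label{app:lower-bounds}

Both lower bounds are built from one arrival pattern.
Fix a real $p>0$, and write $z=z_p$ and $w_j=\frac1{j(j+1)}$.
Then
\begin{equation}
 \label{eq:weights}
\sum_{j\ge1}w_j=1,\qquad\sum_{j\ge1}w_jj^{-p}=z,\qquad\frac12<z<1.
\end{equation}
For $u\ge0$, define
\begin{equation}
 \label{eq:nu}
\nu(u)=\sum_{j\ge1}w_j\max\Bigl\{0,\,1-\frac u{zj^p}\Bigr\}.
\end{equation}
The function $\nu$ is nonincreasing with values in $[0,1]$.
By~\eqref{eq:weights}, it satisfies $\nu(u)\ge1-u$, with equality for $u\le z$.

Fix an integer $m\ge1$.
We say that a time gap $g$ has \emph{cost} $g^p$.
A \emph{run} consists of $m$ equally spaced packets.
A \emph{phase of scale $s$} consists of $m$ successive runs, where the gaps inside the $i$-th run have cost $zmsi$.
The gaps between runs are arbitrary positive numbers.

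\begin{lemma}
 \label{lem:phase}
Consider a phase of scale $s$ and a level $v=m^2u$.
Let $b_i$ be the least number of $v$-feasible blocks that partition its $i$-th run.
Then
$$
m^2\nu(u/s)\le\sum_{i=1}^mb_i\le m^2\nu(u/s)+2m.
$$
\end{lemma}

\begin{proof}
For $t\ge0$, put
$$
\psi(t)=\frac1{\lfloor t^{1/p}\rfloor+1}=\sum_{j:\,j^p>t}w_j.
$$
In a run with gap cost $\gamma$, a block is $v$-feasible exactly when it has at most $1/\psi(v/\gamma)$ packets.
Hence $b_i=\lceil mG(i/m)\rceil$, where $G(x)=\psi(u/(zsx))$.
The function $G$ is nondecreasing on $(0,1]$ with values in $[0,1]$, and termwise integration gives $\int_0^1G(x)\,dx=\nu(u/s)$.
Its right Riemann sum therefore satisfies
$$
\nu(u/s)\le\frac1m\sum_{i=1}^mG(i/m)\le\nu(u/s)+\frac1m.
$$
Multiply by $m^2$ and note that the $m$ ceilings add at most $m$.
\end{proof}

\subsection{Deterministic lower bound}

For integer $p$, the following theorem and the use of increasing gaps are due to Albers and Bals~\cite{albers2005dynamic}.
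We include a proof because we use the theorem for real exponents and with an additive constant.

\begin{theorem}
 \label{thm:deterministic-lower}
For every real $p>0$, no deterministic algorithm for TCP-GMD is $c$-competitive with $c<1+z_p$.
\end{theorem}

\begin{proof}
We may assume $1\le c<1+z$, so that $c<2$.
We show that $\ALG-c\OPT$ is unbounded.
Consider the infinite sequence in which the gap after packet $r$ has cost $\gamma_r=zm\min\{\lceil r/m\rceil,m\}$, and let $J_r$ consist of its first $r$ packets.
The first $m^2$ packets form a phase of scale $1$.
At level $zm^2$, the later packets can be grouped in pairs.
Since $\nu(z)=1-z$, Lemma~\ref{lem:phase} gives, for $r>m^2$,
\begin{equation}
 \label{eq:det-opt}
\OPT(J_r)\le zm^2+(1-z)m^2+2m+\frac{r-m^2}2+1=(m+1)^2+\frac{r-m^2}2.
\end{equation}

Suppose that the algorithm acknowledges every packet strictly before the next one is due.
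Then $\ALG(J_r)\ge r$ for all $r$, and the claim follows from~\eqref{eq:det-opt} and $c<2$.
Otherwise, let $r$ be the first packet for which it does not.
On $J_r$, it sends $r$ acknowledgments and has delay cost at least $\gamma_r$.
If $r\le m^2$, then $\OPT(J_r)\le r$ gives
$$
\ALG(J_r)-c\OPT(J_r)\ge\gamma_r-(c-1)r\ge(1+z-c)\,m.
$$
If $r>m^2$, then \eqref{eq:det-opt} and $c<2$ give
$$
\ALG(J_r)-c\OPT(J_r)\ge(1+z)m^2-c(m+1)^2.
$$
Both bounds tend to infinity with $m$.
\end{proof}

\subsection{Randomized lower bound}

Define
\begin{equation}
 \label{eq:lower-constants}
\sigma_p=\sum_{j\ge1}\frac{\ln j}{j^{p+1}(j+1)},\qquad
\alpha=z\exp\Bigl(\frac{p\sigma_p}{z}-1\Bigr),\qquad
L_p=\frac1{1-\alpha}.
\end{equation}
The quantity $p\sigma_p/z$ is the mean of $\ln(j^p)$ under the probabilities $w_jj^{-p}/z$.
It is nonnegative, and by Jensen's inequality it is at most $\ln(1/z)<1$.
Consequently,
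\begin{equation}
 \label{eq:alpha-range}
z/e\le\alpha\le z.
\end{equation}
To five decimal places, $\sigma_1,\ldots,\sigma_4$ are $0.14902$, $0.04911$, $0.01980$, and $0.00877$, while $z_1,\ldots,z_4$ are $0.64493$, $0.55712$, $0.52520$, and $0.51173$.
These give the values of $L_p$ in Table~\ref{tab:results}.

Place phases of scales $1,2,3,\ldots$ one after another, and let $I_S$ consist of the first $S$ phases.
These inputs do not depend on the algorithm.
We first bound their offline cost.

\begin{lemma}
 \label{lem:lower-opt}
For every $S\ge1$, we have $\OPT(I_S)\le m^2\bigl((1-\alpha+2/m)S+1\bigr)$.
\end{lemma}

\begin{proof}
Use the level $m^2\alpha S$ and partition each run separately.
The function $x\mapsto\nu(\alpha/x)$ is nondecreasing with values in $[0,1]$, so Lemma~\ref{lem:phase} gives
$$
\frac{\OPT(I_S)}{m^2}\le\alpha S+\sum_{s=1}^S\nu\Bigl(\frac{\alpha S}s\Bigr)+\frac{2S}m
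\le\alpha S+S\int_0^1\nu(\alpha/x)\,dx+1+\frac{2S}m.
$$
Put $q_j=\alpha/(zj^p)$, which is at most $1$ by~\eqref{eq:alpha-range}.
Then $\int_0^1\max\{0,1-q_j/x\}\,dx=1-q_j+q_j\ln q_j$.
Equations~\eqref{eq:weights} and~\eqref{eq:lower-constants} give
$$
\sum_{j\ge1}w_jq_j=\alpha
\qquad\text{and}\qquad
\sum_{j\ge1}w_jq_j\ln q_j=\alpha\Bigl(\ln\frac\alpha z-\frac{p\sigma_p}z\Bigr)=-\alpha.
$$
Hence $\int_0^1\nu(\alpha/x)\,dx=1-2\alpha$, and the lemma follows.
\end{proof}

Next we bound the cost of an arbitrary randomized algorithm on all of these inputs at once.

\begin{lemma}
 \label{lem:lower-alg}
For every randomized online algorithm, there are finite numbers $y_1,y_2,\ldots\ge0$ such that, for every $S\ge1$,
$$
\frac{\E[\ALG(I_S)]}{m^2}\ge\Bigl(1-\frac1m\Bigr)S+Sy_S-\sum_{s=1}^Sy_s.
$$
\end{lemma}

\begin{proof}
Fix the random bits.
Let $m^2U_s$ be the $p$-th power of the longest time that any packet, pending or cleared, has waited by the last arrival of phase $s$.
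The variable $U_s$ has a finite upper bound independent of the random bits.
Since the algorithm is online, $U_s$ has the same value on every $I_S$ with $S\ge s$.

Within a run of phase $s$, the packets that belong to one batch form an $m^2U_s$-feasible block, because the first of them is still pending when the last arrives.
Among the batches that meet the run, at most one was opened before it.
By Lemma~\ref{lem:phase}, the number of batches opened in phase $s$ is therefore at least
$$
m^2\nu(U_s/s)-m\ge m^2\Bigl(1-\frac1m-\frac{U_s}s\Bigr).
$$
The delay cost on $I_S$ is at least $m^2U_S$.
Add these bounds, take expectations, and set $y_s=\E[U_s]/s$.
\end{proof}

\begin{theorem}
 \label{thm:randomized-lower}
For every real $p>0$, no randomized algorithm for TCP-GMD is $c$-competitive against an oblivious adversary with $c<L_p$.
Moreover, $L_p\ge e/(e-z_p)>2e/(2e-1)$.
\end{theorem}

\begin{proof}
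The second assertion follows from~\eqref{eq:alpha-range} and $z>1/2$.
For the first, suppose that an algorithm is $c$-competitive with additive constant $\beta$, where $c\ge0$ and $c(1-\alpha)<1$.
Choose $m$ so large that
$$
\eta=1-\frac1m-c\Bigl(1-\alpha+\frac2m\Bigr)>0.
$$
Put $Y_S=\sum_{s=1}^Sy_s$ and $K=c+\beta/m^2$.
Lemmas~\ref{lem:lower-opt} and~\ref{lem:lower-alg} give $Sy_S-Y_S\le-\eta S+K$ for every $S$.
For $S\ge2$, the left-hand side equals $(S-1)Y_S-SY_{S-1}$.
Dividing by $S(S-1)$ yields
$$
\frac{Y_S}S-\frac{Y_{S-1}}{S-1}\le-\frac\eta{S-1}+\frac K{S(S-1)}.
$$
The sum of the right-hand sides over $S\ge2$ diverges to $-\infty$.
Hence $Y_S/S\to-\infty$, which contradicts $Y_S\ge0$.
\end{proof}

\end{document}
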